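\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rs}{\mathbb{R}_+}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\tH}{\widetilde H_0}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\halm}{{\vrule height7pt width4pt depth0pt}}
\newcommand{\sect}[1]{\par\vskip 5ex\noindent{\bf #1}\par\nobreak\bigskip
\noindent\ignorespaces}

\title{\normalsize\bf Scattering on compact manifolds with infinitely thin
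horns:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\sect{0.~Introduction}
In the paper \cite{BG} J.~Br\"uning and V.~Geyler developed the scattering
theory for a compact Riemannian manifold of dimension at most three with $n$
half-lines (``horns'') glued to it. The model goes back to P.~Exner and
P.~\v Seba \cite{ES}; two half-lines with special couplings had been treated by
A.~Kiselev \cite{Kis} and in \cite{ETV}. The main results of \cite{BG} hold for
an arbitrary self-adjoint coupling. They describe the spectrum (Theorem~4
there), give the existence and uniqueness of scattering states outside a
discrete set of energies (Theorem~5), and show that the scattering matrix is
unitary and has an explicit form (Theorem~6). The proofs start from a boundary
value space on the punctured manifold, and obtain the scattering states from the
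Krein resolvent formula by two passages to the limit.

Shorter arguments are known in neighbouring situations. For graphs, unitarity
was derived from the conservation of flux by S.~P.~Novikov \cite{Nov} and by
V.~Kostrykin and R.~Schrader \cite{KS}. The simplest complete version known to
us is due to M.~Harmer \cite{Har}, who counts the solutions by symplectic
reduction of the Lagrangian plane of boundary conditions. For manifolds,
P.~Exner and J.~Lipovsk\'y \cite{EL}, following \cite{Kis}, insert a combination
of Green functions into the boundary conditions and study the resulting linear
system. A general expression for the scattering matrix through the Weyl
function, valid at almost every energy, is given in \cite{BMN}. On a manifold,
each of these methods first requires boundary values at the punctures, a Green
formula for them, and a description of the interior solutions. The absence of
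singular continuous spectrum is proved separately, through boundary values of a
resolvent or of a Weyl function \cite{BG}, \cite{GMN}, \cite{Ong}.

In this paper we show that these preparations are unnecessary. We neither
parametrize the coupling nor solve the equation on the manifold. The operator on
the closed manifold has index zero. The punctures add $n$ unknowns, the free
waves on the horns add $2n$, and the coupling imposes $2n$ conditions. This count
and the conservation of flux give existence, uniqueness and unitarity together.
The singular continuous spectrum is excluded by one inequality for functions on a
half-line. Green functions enter only at the end, because the explicit formulas
are stated in terms of them.

The ingredients have a history. The use of flux together with a count of
solutions is taken from \cite{Har}, \cite{KS}, \cite{Nov}. Counting solutions by
the change of an index is familiar from elliptic problems with cylindrical ends
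\cite{Mel}, \cite{NP}; here it reduces to linear algebra. The function
$|u'|^2+E|u|^2$ is a classical tool for ordinary differential equations, and
estimates of spectral projections on short intervals belong to the theory of
smooth operators of T.~Kato \cite{Kat} and R.~Lavine \cite{Lav}. No theorem from
these works, or from \cite{BG}, is used below.

Sec.~1 recalls two textbook facts, and Sec.~2 defines the operators. The main
results are in Sections~3 and 4: our Theorems~1, 2 and 3 together contain
Theorems~4, 5 and 6 of \cite{BG}. Theorem~2 gives somewhat more, in agreement
with what is known for graphs \cite{Har}, \cite{KS}: the scattering matrix exists
and is unitary at {\it every} positive energy, and uniqueness of the scattering
states fails exactly at the eigenvalues. Two examples are given in Sec.~5.

\sect{1.~Preliminaries}
Scalar products are antilinear in the first argument, and $|\cdot|$ is the
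Euclidean norm in $\CC^n$. From extension theory we need only the following
consequence of the von Neumann formulas (see \cite[Sec.~X.1]{RS}).

\medskip

{\bf Theorem A}. {\it Let $S$ be a closed densely defined symmetric operator, and
let $\DD(S)$ have finite codimension $p$ in the domain of some self-adjoint
extension. Then
$$
\dim \DD(H)/\DD(S)=\dim\DD(S^*)/\DD(H)=p
$$
for every self-adjoint extension $H$ of $S$, and every symmetric extension of $S$
has a self-adjoint extension.} \halm

\medskip

For a linear mapping $T$ of vector spaces put
$\ind T=\dim\Ker T-\codim\Ran T$, provided that both terms are finite. No
topology is involved.

\medskip

{\bf Proposition B}. {\it Let $T_1$ be the restriction of $T$ to a subspace of
finite codimension $p$. If one of the two mappings has an index, then so has the
other, and $\ind T=\ind T_1+p$.}

\medskip

\noindent{\bf Proof}. It suffices to adjoin one vector $v$ to the domain of
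$T_1$. If $Tv\in\Ran T_1$, the kernel gains one dimension and the range is
unchanged. Otherwise the range gains one dimension and the kernel is
unchanged.~\halm

\sect{2.~Schr\"odinger operators on a manifold with horns}
Let $X$ be a compact Riemannian manifold of dimension $1$, $2$ or $3$, and let
$H_0$ be a Schr\"odinger operator in $\HH_0=L^2(X)$ with smooth real vector and
scalar potentials. By standard elliptic theory, $H_0$ is self-adjoint, is bounded
from below and has compact resolvent, and $\DD(H_0)=H^2(X)$ is continuously
embedded in $C(X)$. Fix distinct points $q_1,\ldots,q_n\in X$, and let $S_0$ be
the restriction of $H_0$ to the functions vanishing at these points. It is closed
and densely defined, and its domain has codimension $n$ in $\DD(H_0)$.

With a half-line attached at each $q_j$, the state space becomes
$\HH=\HH_0\oplus L^2(\Rs;\CC^n)$. We write its elements as $f=(f_0,u)$, where
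$u_j$ is the component on the $j$-th horn. Put $\WW=H^2(\Rs;\CC^n)$ and
$$
Sf=(S_0f_0,-u''),\qquad f_0\in\DD(S_0),\quad u\in\WW,\quad u(0)=u'(0)=0 .
$$
Then $S^*f=(S_0^*f_0,-u'')$ on $\DD(S_0^*)\oplus\WW$.

\medskip

\noindent{\bf Definition} \cite{BG}. The {\it Schr\"odinger operators} on the
manifold with horns are the self-adjoint extensions of $S$.

\medskip

{\bf From now on $H$ is any one of them.} The direct sum of $H_0$ and the Neumann
operators on the horns is such an extension, so Theorem~A gives
\begin{equation}\label{dim}
\dim\DD(S_0^*)/\DD(H_0)=n,\qquad
\dim\DD(H)/\DD(S)=\dim\DD(S^*)/\DD(H)=2n .
\end{equation}
For $E\ge0$ the equation $-u''=Eu$ has no non-zero solution in $L^2$. Hence
\begin{equation}\label{eig}
\Ker(H-E)\subset\HH_0\oplus\{0\}\qquad(E\ge0).
\end{equation}
For $f\in\DD(H)$ the number
$\bra f|Hf\ket=\bra f_0|S_0^*f_0\ket+\bra u(0)|u'(0)\ket+\|u'\|^2$ is real. This
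is the conservation of flux:
\begin{equation}\label{flux}
\Im\bra f_0|S_0^*f_0\ket+\Im\bra u(0)|u'(0)\ket=0 .
\end{equation}

\medskip

{\bf Lemma 1}. {\it There is a self-adjoint extension $\tH$ of $S_0$, with
compact resolvent, such that $f_0\in\DD(\tH)$ whenever $(f_0,u)\in\DD(H)$ and
$u'(0)=0$.}

\medskip

\noindent{\bf Proof}. These $f_0$ form a subspace containing $\DD(S_0)$, and
$S_0^*$ is symmetric on it by (\ref{flux}). Theorem~A provides $\tH$. The
resolvents of $\tH$ and $H_0$ at the point $i$ agree on $\Ran(S_0-i)$, which has
codimension $n$. So they differ by an operator of finite rank.~\halm

\sect{3.~Spectrum and scattering states of the Schr\"odinger operator}
We denote the set of eigenvalues of $H$ by $\sigma_{\rm pp}(H)$, and its spectral
projections by $P(\cdot)$.

\medskip

{\bf Theorem 1}. {\it The spectrum of $H$ has the following structure.

\noindent{\rm (i)} The essential and the absolutely continuous spectrum both
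equal $[0,\infty)$.

\noindent{\rm (ii)} There is no singular continuous spectrum.

\noindent{\rm (iii)} The discrete spectrum consists of at most finitely many
points, all negative.

\noindent{\rm (iv)} Each non-negative eigenvalue belongs to $\sigma(\tH)$. Hence
$\sigma_{\rm pp}(H)$ does not accumulate at any point of $\RR$.

\noindent{\rm (v)} For each real $E$ one has
$\dim\Ker(H-E)\le2n+\dim\Ker(H_0-E)$. At most $2n$ eigenvalues, counted with
multiplicity, lie below $\min(0,\inf\sigma(H_0))$.}

\medskip

\noindent{\bf Proof}. We begin with the eigenvalues. By (\ref{dim}), the subspace
$\Ker(S-E)$ has codimension at most $2n$ in $\Ker(H-E)$. It lies in
$\Ker(H_0-E)\oplus\{0\}$, because $u(0)=u'(0)=0$ on $\DD(S)$. This is the first
half of (v).

Let $\mu\le0$, and let $H_0$ have $m$ eigenvalues below $\mu$, counted with
multiplicity. Suppose that $P((-R,\mu))$ has rank greater than $2n+m$ for some
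$R$. By (\ref{dim}), its range contains a non-zero $f\in\DD(S)$ with $f_0$
orthogonal to the corresponding $m$ eigenvectors. Then
$$
\mu\|f\|^2>\bra f|Hf\ket=\bra f_0|H_0f_0\ket+\|u'\|^2\ge\mu\|f_0\|^2
\ge\mu\|f\|^2,
$$
which is absurd. So $P((-\infty,\mu))$ has rank at most $2n+m$. This gives the
second half of (v) and shows that $P((-\infty,0))$ has finite rank. Now (iv)
follows from (\ref{eig}) and Lemma~1.

We turn to (ii). For $u\in\WW$ and $E>0$, the function $|u'|^2+E|u|^2$ vanishes
at infinity and has derivative $2\Re\bra u'(x)|u''(x)+Eu(x)\ket$. Therefore
\begin{equation}\label{en}
E\,\sup|u|^2\le2\,\|u'\|\,\|u''+Eu\| .
\end{equation}
Fix a compact interval $\Delta\subset(0,\infty)$. Let $J\subset\Delta$ be an
interval of length $|J|$, let $E\in J$, and let $g=(g_0,u)\in\Ran P(J)$. Then
$\|u''+Eu\|\le\|(H-E)g\|\le|J|\,\|g\|$, and likewise
$\|u''\|\le(\max\Delta)\|g\|$. Since
$\|u'\|\le{\rm const}\,(\|u\|+\|u''\|)$ on $\WW$, inequality (\ref{en}) gives
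$$
\sup|u|\le C_\Delta|J|^{1/2}\|g\| .
$$
Apply this to $g=P(J)h$, where $h=(0,v)$ and $v\in L^1\cap L^2$. As
$\|g\|^2=\bra h|g\ket\le\|v\|_{L^1}\sup|u|$, we obtain
$$
\|P(J)h\|^2\le C_\Delta^2\,\|v\|_{L^1}^2\,|J| .
$$
Thus $P(\Omega)h=0$ for each Borel set $\Omega\subset\Delta$ of Lebesgue measure
zero. The functions $v$ are dense in $L^2$, so every element of $\Ran P(\Omega)$
has the form $(g_0,0)$. It belongs to $\DD(H)$, so $g_0\in\DD(\tH)$ by Lemma~1,
and $\|\tH g_0\|\le(\max\Delta)\|g_0\|$. Since $\tH$ has compact resolvent, the
unit ball of $\Ran P(\Omega)$ is compact. This invariant subspace is therefore
finite-dimensional and is spanned by eigenvectors. As $\Delta$ and $\Omega$ are
arbitrary and $\sigma(H)\cap(-\infty,0]$ is finite, (ii) follows.

Finally, take $k\ge0$ and $\varphi\in C_0^\infty((0,\infty);\CC^n)$ with
$\|\varphi\|=1$. The unit vectors $h_t=(0,\,t^{-1/2}\varphi(x/t)e^{ikx})$ lie in
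$\DD(S)$, and $(H-k^2)h_t\to0$ as $t\to\infty$. Hence
$[0,\infty)\subset\sigma(H)$. Since $P((-\infty,0))$ has finite rank, we get
$\sigma_{\rm ess}(H)=[0,\infty)$ and (iii). By (ii) and (iv), the closed set
$\sigma_{\rm ac}(H)\subset[0,\infty)$ omits at most a discrete subset of
$[0,\infty)$, so it omits nothing.~\halm

\medskip

Scattering states are not square integrable, so we enlarge the domain of $H$. Fix
a smooth compactly supported function $\chi$ on $[0,\infty)$ which equals $1$ near
$0$, and write $\chi f=(f_0,\chi u)$. Let $\DD_{\rm loc}(H)$ consist of all
$f\in\DD(S_0^*)\oplus H^2_{\rm loc}([0,\infty);\CC^n)$ with $\chi f\in\DD(H)$. The
choice of $\chi$ is immaterial, since it changes $\chi f$ only by an element of
$\DD(S)$. We put $Hf=(S_0^*f_0,-u'')$ on this domain and consider the equation
\begin{equation}\label{sch}
Hf=k^2f,\qquad f\in\DD_{\rm loc}(H),\quad k>0 .
\end{equation}
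On the horns each solution is a free wave
\begin{equation}\label{wave}
u(x)=e^{-ikx}a+e^{ikx}b,\qquad a,b\in\CC^n,
\end{equation}
with {\it incoming amplitude} $a$ and {\it outgoing amplitude} $b$.

\medskip

{\bf Theorem 2} (Scattering states and unitarity). {\it For every $k>0$ and every
$a\in\CC^n$, equation $(\ref{sch})$ has a solution with incoming amplitude $a$. It
is unique up to an element of $\Ker(H-k^2)$. Its outgoing amplitude is
$b=\Sigma(k)a$, where $\Sigma(k)$ is a unitary matrix.}

\medskip

\noindent{\bf Proof}. Let $\EE$ be the space of solutions of (\ref{sch}), and let
$\NN=\Ker(H-k^2)\subset\HH$ be the eigenspace. For $f\in\EE$ the number
$\bra f_0|S_0^*f_0\ket=k^2\|f_0\|^2$ is real, so (\ref{flux}) applied to $\chi f$
gives
\begin{equation}\label{ab}
0=\Im\bra a+b\,|\,ik(b-a)\ket=k\,(|b|^2-|a|^2).
\end{equation}
In particular, $a=0$ implies $u=0$. Together with (\ref{eig}), this shows that
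the mapping $\EE\ni f\mapsto a\in\CC^n$ has kernel $\NN$.

To see that it is onto, let $\FF$ be the $2n$-dimensional space of waves
(\ref{wave}), and put
$$
Tf=(S_0^*-k^2)f_0\in\HH_0,\qquad f\in\DD(S_0^*)\oplus\FF .
$$
On $\DD(H_0)\oplus\{0\}$ this mapping has index $0$, because $H_0$ is
self-adjoint with compact resolvent. By (\ref{dim}) and Proposition~B, it has
index $3n$ on $\DD(S_0^*)\oplus\FF$. Again by (\ref{dim}), the condition
$\chi f\in\DD(H)$ selects a subspace $\VV$ of codimension at most $2n$. Hence
$T|_\VV$ has index at least $n$, and its kernel is $\EE$. If $g=(g_0,0)\in\NN$ and
$f\in\VV$, then
$$
\bra g_0|Tf\ket=\bra g|(H-k^2)\chi f\ket=0 ,
$$
so the range of $T|_\VV$ has codimension at least $\dim\NN$. Consequently
$$
n+\dim\NN\le\dim\EE<\infty ,
$$
and $f\mapsto a$ is onto. By (\ref{ab}), $b$ is determined by $a$, and
$a\mapsto b$ is a linear isometry of $\CC^n$.~\halm

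\medskip

The matrix $\Sigma(k)$ is the {\it scattering matrix}. If $a$ is the $j$-th basis
vector, then
$$
u_j(x)=e^{-ikx}+r_j(k)e^{ikx},\qquad u_l(x)=t_{lj}(k)e^{ikx}\quad(l\ne j),
$$
with $r_j=\Sigma_{jj}$ and $t_{lj}=\Sigma_{lj}$. These are the scattering states of
\cite{BG}. They are unique precisely when $k^2$ lies outside $\sigma_{\rm pp}(H)$,
and the positive part of this set is discrete by (\ref{eig}) and Lemma~1.

\medskip

\noindent{\bf Remark 1}. Theorem~1 was not used here. Theorem~5 of \cite{BG} and
the unitarity in Theorem~6 rest only on Sections~1 and 2 and the proof just
given.

\sect{4.~Explicit form of the scattering matrix}
To state the formulas of \cite{BG} we need their coordinates. For
$z\notin\sigma(H_0)$, the Green function $G_j(z)=G_0(\cdot,q_j;z)$ is the element
of $\HH_0$ determined by
$$
\bra G_j(z)|(H_0-\bar z)\varphi\ket=\varphi(q_j),\qquad\varphi\in\DD(H_0).
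$$
These $n$ vectors are linearly independent, and their orthogonal complement is
$\Ran(S_0-\bar z)$. So they form a basis of $\Ker(S_0^*-z)$. Since $H_0-z$ is
bijective, each $f_0\in\DD(S_0^*)$ has a unique representation
$$
f_0=\varphi+\sum_jc_jG_j(z),\qquad\varphi\in\DD(H_0).
$$
The vector $c$ does not depend on $z$, because
$G_j(z)-G_j(\zeta)=(z-\zeta)(H_0-z)^{-1}G_j(\zeta)$ lies in $\DD(H_0)$.

By elliptic regularity, $G_j(z)$ is smooth away from $q_j$. Fix a function $F_j$
such that $G_j(z)-F_j$ has a limit at $q_j$ for one, and hence for every, $z$. In
\cite{BG} this is the standard singularity $F_0(\cdot,q_j)$ of the Green function;
the argument below works for any choice. Put
$$
w_j(f_0)=\lim_{x\to q_j}\big(f_0(x)-c_jF_j(x)\big),\qquad
[Q_0(z)]_{jl}=w_j(G_l(z)),
$$
$$
\Gamma^{(1)}f=(c,-u'(0)),\qquad\Gamma^{(2)}f=(w,u(0)),\qquad
\Gamma=(\Gamma^{(1)},\Gamma^{(2)}).
$$
If $c=0$, then $f_0\in\DD(H_0)$ and $w_j=f_0(q_j)$. So the kernel of $\Gamma$ on
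$\DD(S^*)$ is $\DD(S)$. Therefore $\Lambda=\Gamma\DD(H)$ has dimension $2n$, and
the condition $\Gamma f\in\Lambda$ describes both $\DD(H)$ and $\DD_{\rm loc}(H)$.
Thus $H$ is the operator called $H^\Lambda$ in \cite{BG}.

For $k^2\notin\sigma(H_0)$ write $Q_0=Q_0(k^2)$ and $Q=Q_0\oplus ik^{-1}I$. As
usual, $[Q-\Lambda]^{-1}$ is the linear relation
$\{(Q\xi-\eta,\,\xi):(\xi,\eta)\in\Lambda\}$.

\medskip

{\bf Theorem 3}. {\it Let $k>0$ and $k^2\notin\sigma(H_0)$.

\noindent{\rm (i)} If $k^2\notin\sigma_{\rm pp}(H)$, then $[Q-\Lambda]^{-1}$ is a
$2n\times2n$-matrix. With $V$ its lower right $n\times n$-block,
\begin{equation}\label{f1}
\Sigma(k)=I-2ik^{-1}V .
\end{equation}

\noindent{\rm (ii)} Let $\Lambda=\{(\xi,\eta):L\xi=M\eta\}$, where
$$
L=\begin{bmatrix}B&A_1\\A_2&C\end{bmatrix},\qquad
M=\begin{bmatrix}Y&X_1\\X_2&Z\end{bmatrix}.
$$
If $YQ_0-B$ is invertible, then $\Sigma(k)=D_+^{-1}D_-$, where
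\begin{equation}\label{f2}
D_\pm=ikC\pm Z-(X_2Q_0-A_2)(YQ_0-B)^{-1}(ikA_1\pm X_1).
\end{equation}

\noindent{\rm (iii)} Let $\Lambda$ be the graph of a Hermitian matrix $L$, so that
$M=I$, $A_1=A$, $A_2=A^*$. The matrix $\tQ=Q_0-B$ is invertible for all $k^2$
outside the discrete set $\sigma(\tH)$. Whenever it is invertible,
\begin{equation}\label{f3}
\Sigma(k)=\big[C+A^*\tQ^{-1}A+ik^{-1}I\big]\big[C+A^*\tQ^{-1}A-ik^{-1}I\big]^{-1}.
\end{equation}
If, moreover, $C=\gamma I$ and $A$ is invertible, then}
\begin{align}
\Sigma(k)&=\big[ikI+(ik\gamma-1)A^{-1}\tQ A^{*-1}\big]
\big[ikI+(ik\gamma+1)A^{-1}\tQ A^{*-1}\big]^{-1}\nonumber\\
&=A^{-1}\big[ikAA^*+(ik\gamma-1)\tQ\big]\big[ikAA^*+(ik\gamma+1)\tQ\big]^{-1}A .
\label{f4}
\end{align}

\noindent{\bf Proof}. The solutions of (\ref{sch}) are those functions
$f=\big(\sum c_jG_j(k^2),\ e^{-ikx}a+e^{ikx}b\big)$ for which the pair
\begin{equation}\label{bv}
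\Gamma^{(1)}f=(c,\,ik(a-b)),\qquad\Gamma^{(2)}f=(Q_0c,\,a+b)
\end{equation}
lies in $\Lambda$. By Theorem~2, $b=\Sigma(k)a$ if and only if this happens for
some $c$.

(i) Each pair $(\xi,Q\xi)$ has the form (\ref{bv}) with $a=0$. If it lies in
$\Lambda$, it vanishes by the uniqueness in Theorem~2. So the mapping
$(\xi,\eta)\mapsto Q\xi-\eta$ from $\Lambda$ to $\CC^{2n}$ is injective, hence
bijective, and $[Q-\Lambda]^{-1}$ is a matrix. For a solution $f$, (\ref{bv})
gives $Q\Gamma^{(1)}f-\Gamma^{(2)}f=(0,-2a)$, that is,
$\Gamma^{(1)}f=[Q-\Lambda]^{-1}(0,-2a)$. The second component reads
$ik(a-b)=-2Va$, which is (\ref{f1}).

(ii) By (\ref{bv}), the condition $L\Gamma^{(1)}f=M\Gamma^{(2)}f$ is the system
\begin{equation}\label{sys}
\begin{aligned}
(YQ_0-B)\,c&=(ikA_1-X_1)\,a-(ikA_1+X_1)\,b,\\
(X_2Q_0-A_2)\,c&=(ikC-Z)\,a-(ikC+Z)\,b .
\end{aligned}
\end{equation}
Eliminating $c$, we see that $b=\Sigma(k)a$ is equivalent to $D_+b=D_-a$. The case
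$a=0$ shows that $D_+$ is invertible.

(iii) Suppose that $\tQ c=0$ with $c\ne0$. Put $f_0=\sum c_jG_j(k^2)$, and choose
$u\in\WW$ with $u'(0)=0$ and $u(0)=A^*c$. Then $\Gamma^{(2)}f=L\Gamma^{(1)}f$, so
$f\in\DD(H)$. By Lemma~1, $f_0$ is an eigenvector of $\tH$ with eigenvalue $k^2$.

If $\tQ$ is invertible, (\ref{f2}) becomes $D_\pm=ik(C+A^*\tQ^{-1}A)\pm I$. These
matrices commute, so $\Sigma(k)=D_-D_+^{-1}$, which is (\ref{f3}). Finally,
(\ref{f4}) follows from
$$
D_\pm A^{-1}\tQ A^{*-1}=ikI+(ik\gamma\pm1)A^{-1}\tQ A^{*-1}
=A^{-1}\big[ikAA^*+(ik\gamma\pm1)\tQ\big]A^{*-1}.\quad\halm
$$

\medskip

\noindent{\bf Remark 2}. Parts (i) and (iii) are the formulas of Theorem~6 in
\cite{BG}, and every energy excluded here is also excluded there. Part (ii) is the
general formula which follows that theorem. Its invertibility hypothesis is
implicit in \cite{BG}, since otherwise (\ref{f2}) has no meaning. For
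$k^2\notin\sigma_{\rm pp}(H)$ the hypothesis can always be met by reordering the
$2n$ scalar boundary conditions (cf.\ \cite{EL}). Indeed, the coefficient matrix
of $c$ in (\ref{sys}) has rank $n$, because a non-zero vector in its kernel would
give an eigenvector of $H$.

\sect{5.~Two examples}
(1) {\it Sphere}

\medskip

Let $X$ be the unit two-dimensional sphere and $H_0=-\Delta_X$. The eigenvalue
$l(l+1)$ has multiplicity $2l+1$. If $2l+1>n$, some eigenfunction vanishes at all
the points $q_j$, so $l(l+1)$ is an eigenvalue of every $H$. Thus the uniqueness of
scattering states fails at infinitely many energies, whatever the coupling. At
these energies $Q_0$ is undefined, but Theorem~2 still gives a unitary scattering
matrix.

\medskip

\noindent(2) {\it Other compact scatterers}

\medskip

Sections~2 and 3 use only that $H_0$ is self-adjoint and bounded from below with
compact resolvent, and that $S_0$ is a closed densely defined restriction of
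finite codimension $p$. It is not necessary that $p$ equal the number $n$ of
horns. The count in Theorem~2 becomes $p+2n-(p+n)=n$, and $2n$ is replaced by
$p+n$ in Theorem~1\,(v). Hence the same proofs cover manifolds with boundary and
several horns at one point, as in \cite{EL}, and finite metric graphs with leads,
as in \cite{KS}.

\begin{thebibliography}{99}

\bibitem{BMN} J.~Behrndt, M.~M.~Malamud, H.~Neidhardt. Scattering matrices and
Weyl functions. {\it Proc. London Math. Soc.} {\bf 97} (2008), 568--598;
arXiv:math-ph/0604013.

\bibitem{BG} J.~Br\"uning, V.~Geyler. Scattering on compact manifolds with
infinitely thin horns. {\it J. Math. Phys.} {\bf 44} (2003), 371--405;
arXiv:math-ph/0205030.

\bibitem{EL} P.~Exner, J.~Lipovsk\'y. Resonances on hedgehog manifolds.
{\it Acta Polytechnica} {\bf 53} (2013), 416--426; arXiv:1302.5269.

\bibitem{ES} P.~Exner, P.~\v Seba. Quantum motion on a half-line connected to a
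plane. {\it J. Math. Phys.} {\bf 28} (1987), 386--391.

\bibitem{ETV} P.~Exner, M.~Tater, D.~Van\v ek. A single-mode quantum transport in
serial-structure geometric scatterers. {\it J. Math. Phys.} {\bf 42} (2001),
4050--4078.

\bibitem{GMN} Ya.~Granovskyi, M.~Malamud, H.~Neidhardt. Non-compact quantum graphs
with summable matrix potentials. arXiv:2012.03097.

\bibitem{Har} M.~Harmer. Hermitian symplectic geometry and the factorisation of
the scattering matrix on graphs. {\it J. Phys. A} {\bf 33} (2000), 9015--9032;
arXiv:math-ph/0703031.

\bibitem{Kat} T.~Kato. Wave operators and similarity for some non-selfadjoint
operators. {\it Math. Ann.} {\bf 162} (1966), 258--279.

\bibitem{Kis} A.~Kiselev. Some examples in one-dimensional ``geometric''
scattering on manifolds. {\it J. Math. Anal. Appl.} {\bf 212} (1997), 263--280.

\bibitem{KS} V.~Kostrykin, R.~Schrader. Kirchhoff's rule for quantum wires.
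{\it J. Phys. A} {\bf 32} (1999), 595--630; arXiv:math-ph/9806013.

\bibitem{Lav} R.~Lavine. Absolute continuity of positive spectrum for
Schr\"odinger operators with long-range potentials. {\it J. Funct. Anal.}
{\bf 12} (1973), 30--54.

\bibitem{Mel} R.~B.~Melrose. {\it The Atiyah--Patodi--Singer Index Theorem}.
A~K~Peters, Wellesley, 1993.

\bibitem{NP} S.~A.~Nazarov, B.~A.~Plamenevsky. {\it Elliptic Problems in Domains
with Piecewise Smooth Boundaries}. De Gruyter, Berlin, 1994.

\bibitem{Nov} S.~P.~Novikov. Schr\"odinger operators on graphs and symplectic
geometry. In: {\it The Arnoldfest}, Fields Inst. Commun. {\bf 24} (1999),
397--413; arXiv:math-ph/0004013.

\bibitem{Ong} B.-S.~Ong. On the limiting absorption principle and spectra of
quantum graphs. arXiv:math-ph/0510036.

\bibitem{RS} M.~Reed, B.~Simon. {\it Methods of Modern Mathematical Physics. II.
Fourier Analysis, Self-Adjointness}. Academic Press, New York, 1975.

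\end{thebibliography}

\end{document}
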